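# All Off-Shell 2D, N=2 Matter Multiplets and the General Scalar–Vector Action in Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite off-shell linear multiplets of two-dimensional $N=(2,2)$ supersymmetry. We then determine, to all orders in fields and derivatives, the most general action for scalar and vector multiplets coupled to supergravity. We also couple a continuous family of multiplets to supergravity and construct for them an invariant that is not a sum of D-terms, F-terms and twisted F-terms.

## 1. Introduction

Two-dimensional theories with $N=(2,2)$ supersymmetry, $N=2$ for short, owe much of their role in string theory and geometry to the variety of their multiplets. Besides the chiral multiplet there are the twisted chiral [2] and semichiral [3] ones. Together these describe every generalized Kähler $\sigma$-model near a regular point [4].

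Gates, Grisaru and Wehlau [1] asked for the most general action coupling scalar and vector multiplets to $N=2$ supergravity. They proposed an answer built from chiral and complex linear superfields and their mirror images. Later work includes dilaton supergravity [5] and rigid curved backgrounds [6]. Each of these constructions starts from a list of multiplets and a list of superspace integrals. To settle the question one must show that both lists are complete.

For the multiplets there are partial results. Maes and Sevrin [7] analysed constraints on scalar superfields that are of first order in derivatives. The multiplets that can be drawn as Adinkras are known [8]. General multiplets have been translated into bifiltered Clifford modules [9] and into pure spinor modules [10], and Hulík and Senghaas [11] recently identified the modules of the known $(2,2)$ superfields. These translations do not list the multiplets. For the integrals, Brandt [12] proved completeness in 4D, $N=1$ supergravity. We know of no such result for 2D, $N=2$.

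We solve both problems. Theorem 1 lists all indecomposable off-shell multiplets, some of which depend on a continuous parameter. Theorem 2 shows that linear constraints of any order on dimensionless scalar superfields give only the known multiplets. Theorem 3 gives all local actions for these multiplets and for vector multiplets, in each of the three supergravities of [1], and identifies the couplings that are not D-terms. Section 6 shows that the familiar integrals no longer suffice once the other multiplets of Theorem 1 are admitted.

Several of our tools are borrowed. The passage to filtered spaces is a form of the correspondence in [9]. The resulting linear algebra problem is of the type solved by Nazarova and Roiter [16], and we treat it by the method of Haiden, Katzarkov and Kontsevich [17]. For the actions we use Brandt's reduction of BRST cohomology [12,13], and the description of invariants by closed superforms [14] and pure spinors [15].

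## 2. The Off-Shell Multiplets of 2D, N=2 Supermatter

We follow the notation of [1]. The index $\alpha$ runs over $+,\dot+$, the index $\beta$ over $-,\dot-$, and $\mu$ over all four. These indices are summed only where a sum is written. In flat superspace
$$
D_\mu^2=0,\qquad \{D_\alpha,D_\beta\}=0,\qquad \{D_\pm,D_{\dot\pm}\}=i\partial_{\pm\pm}. \tag{2.1}
$$
A field of dimension $(m+n)/2$ and spin $(m-n)/2$ has *degree* $(m,n)$. Thus $D_\alpha$ has degree $(1,0)$ and $D_\beta$ has degree $(0,1)$.

An *off-shell multiplet* is a finite set of unconstrained complex component fields of definite degrees, on which the $D_\mu$ act linearly, with constant coefficients, and obey (2.1) identically. Equivalently, the span $\mathbb M$ of the components and their derivatives is a graded module for (2.1) that is free of finite rank over $\mathbb C[\partial_{++},\partial_{--}]$. Two multiplets are equivalent if their modules are isomorphic.

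A multiplet splits according to the fractional parts of $m,n$ and the relation between statistics and $m+n$. We may therefore take the degrees to be integers and ignore the overall choice of statistics.

### 2.1 Multiplets as Filtered Spaces

The four operators $\mathsf D_\pm=D_\pm+D_{\dot\pm}$ and $\mathsf D'_\pm=D_\pm-D_{\dot\pm}$ anticommute with one another, and $\mathsf D_\pm^2=-(\mathsf D'_\pm)^2=i\partial_{\pm\pm}$. We adjoin formal inverses of $\partial_{\pm\pm}$ and let $V$ be the degree $(0,0)$ part of the enlarged module. It is finite-dimensional. Since $\mathsf D_\pm$ are now invertible,
$$
\mathbb M_{m,n}=\mathsf D_+^m\mathsf D_-^n\,V_{m,n},\qquad V_{m,n}\subset V. \tag{2.2}
$$
The $V_{m,n}$ increase with $m$ and $n$. They vanish when either index is small enough and equal $V$ when both are large. This gives two filtrations, $U^+_m=\bigcup_nV_{m,n}$ and $U^-_n=\bigcup_mV_{m,n}$.

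If an expression in independent fields is made local by a power of $\partial_{++}$, and also by a power of $\partial_{--}$, it is already local. Hence
$$
V_{m,n}=U^+_m\cap U^-_n. \tag{2.3}
$$

Define operators $I_\pm$ on $V$ by $\mathsf D'_\pm v=\mathsf D_\pm I_\pm v$. Then
$$
\mathsf D'_+\mathsf D_+^m\mathsf D_-^nv=(-1)^m\mathsf D_+^{m+1}\mathsf D_-^nI_+v,\qquad
\mathsf D'_-\mathsf D_+^m\mathsf D_-^nv=(-1)^{m+n}\mathsf D_+^m\mathsf D_-^{n+1}I_-v. \tag{2.4}
$$
The algebra (2.1) and the closure of $\mathbb M$ under $\mathsf D'_\pm$ are therefore equivalent to
$$
I_\pm^2=1,\qquad [I_+,I_-]=0,\qquad I_\pm U^\pm_m\subset U^\pm_{m+1},\qquad I_\mp U^\pm_m\subset U^\pm_m. \tag{2.5}
$$

Conversely, any data obeying (2.5) define an off-shell multiplet through (2.2)–(2.4). Indeed, two filtrations always have a common adapted basis. A basis vector $w$ that first appears in $U^+_m$ and in $U^-_n$ gives an unconstrained $(1,1)$ superfield $\mathsf D_+^m\mathsf D_-^nw$, and (2.4) gives the remaining supersymmetry. The number of components is $4\dim V$.

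### 2.2 Strings and Bands

Let $V^{(k)}$, with $k$ taken mod 4, be the joint eigenspaces
$$
(I_+,I_-)=(+,+),\ (-,+),\ (-,-),\ (+,-)\qquad\text{for } k=1,2,3,4. \tag{2.6}
$$
Their elements are respectively chiral, twisted antichiral, antichiral and twisted chiral. The step from $k$ to $k+1$ reverses the eigenvalue of $I_{\epsilon(k)}$, where $\epsilon(k)=+$ for odd $k$ and $\epsilon(k)=-$ for even $k$.

The filtrations $U^\pm$ need not respect this decomposition, but we can replace them by filtrations that do. Fix one chirality, drop its label, and set
$$
G_m=U_m\cap IU_m,\qquad G_{m+1/2}=U_m+IU_m. \tag{2.7}
$$
By (2.5) this is an increasing filtration, invariant under both $I_+$ and $I_-$.

The quotient $G_{m+1/2}/G_m$ is the direct sum of $U_m/G_m$ and its image under $I$. So $U_m/G_m$ has half the dimension of the quotient and contains no eigenvector of $I$. It is therefore the graph of an isomorphism between the two eigenspaces of $I$, and this isomorphism commutes with the other involution. Conversely, any invariant filtration $G$ with such isomorphisms gives back $U_m$, as the preimage of the graph, and (2.5) and (2.7) then hold.

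A multiplet is thus equivalent to four spaces $V^{(k)}$, each with a *left* filtration $G^{\epsilon(k-1)}$ and a *right* filtration $G^{\epsilon(k)}$, glued as follows. At each level in $\mathbb Z+\frac12$, the right graded piece of $V^{(k)}$ is identified with the left graded piece of $V^{(k+1)}$. Pieces of integer level are unpaired. The Appendix shows that such data decompose uniquely into open and closed chains. Translated back to $U^\pm$, the chains are the following.

A **string** is specified by $a\in\{1,2,3,4\}$, an integer $b\ge a$, and integers $n_{a-1},\dots,n_b$. The space $V$ has a basis $v_a,\dots,v_b$ with $v_k\in V^{(k)}$. The subspace $U^\epsilon_m$ is spanned by these vectors:

- for each *link* $k$, meaning $a\le k<b$, with $\epsilon(k)=\epsilon$: the vector $v_k+v_{k+1}$ if $m\ge n_k$, and also $v_k-v_{k+1}$ if $m>n_k$;
- the end vector $v_a$ if $\epsilon(a-1)=\epsilon$ and $m\ge n_{a-1}$;
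- the end vector $v_b$ if $\epsilon(b)=\epsilon$ and $m\ge n_b$.

A string of length $\ell=b-a+1$ has $2\ell+2\ell$ components.

A **band** is specified by a periodic sequence of integers $(n_k)_{k\in\mathbb Z}$ and a $d\times d$ Jordan block $\Lambda$ with eigenvalue $\lambda\ne0$. Let $4p$ be the least period divisible by four. Then $V$ consists of $4p$ copies of $\mathbb C^d$, with elements $v_k(x)\in V^{(k)}$ for $1\le k\le4p$, and we put $v_{4p+1}(x)=v_1(\Lambda x)$. The filtrations are given by the rule for links, applied for $1\le k\le4p$ and all $x$. A band has $8pd+8pd$ components.

We have obtained the complete classification.

**Theorem 1.** *Every off-shell multiplet is a direct sum of strings and bands. These are indecomposable, and the summands are unique up to order. The only equivalences among them are shifts of the sequence of a band by a multiple of four places.*

### 2.3 Scalar Multiplets

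We call a multiplet *scalar* if it is generated by its elements of degree $(0,0)$. This covers any finite set of dimensionless scalar superfields with homogeneous, Lorentz covariant, linear off-shell constraints. The constraints may have any order and may mix the superfields.

Summands of a scalar multiplet are scalar, so we consider a single string or band. By (2.4),
$$
U^\pm_{-1}=0,\qquad U^\pm_0=V_{0,0}+I_\mp V_{0,0},\qquad V=U_0^\pm+I_\pm U^\pm_0. \tag{2.8}
$$
The first and last conditions force every $n_k$ to vanish.

For a string, $V_{0,0}=U^+_0\cap U^-_0$ is then spanned by $X=\sum_kv_k$, so (2.8) gives $\dim U^\pm_0\le2$. Counting links and ends gives $\dim U_0^++\dim U^-_0=\ell+1$. Hence $\ell\le3$.

For a band, $p=1$ and $V_{0,0}\cong\ker(\Lambda-1)$ has dimension at most one. Since $4d=\dim V\le4\dim V_{0,0}$, we need $d=1$ and $\lambda=1$.

Up to a cyclic shift of $k$, the surviving cases are:

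| $X$ | constraints | components | multiplet |
|---|---|---|---|
| $v_1$ | $D_{\dot+}X=D_{\dot-}X=0$ | $2+2$ | chiral |
| $v_1+v_2$ | $D_{\dot-}X=0$ | $4+4$ | semichiral |
| $v_4+v_5+v_6$ | $D_{\dot+}D_{\dot-}X=0$ | $6+6$ | complex linear |
| $v_1+v_2+v_3+v_4$ (band) | none | $8+8$ | unconstrained |

In each case $X$ generates the multiplet and obeys the stated constraints. The component counts are those of the standard superfields, so there are no further constraints.

**Theorem 2.** *Every scalar multiplet is a direct sum of chiral, twisted chiral, left and right semichiral, complex linear, twisted complex linear and unconstrained multiplets, and their conjugates.*

## 3. Coupling to Vector Multiplets and Supergravity

We treat the $U_A(1)$, $U_V(1)$ and $U_V(1)\otimes U_A(1)$ supergravities [1,19] together. The Yang–Mills group is compact. Each simple or abelian factor is gauged by a vector multiplet with field strength $\mathcal W$, by a twisted vector multiplet with field strength $\mathcal P$, or by a semichiral vector multiplet [18], which has both. Let $\mathfrak h$ be the complexified Lie algebra of the Lorentz, gauged R and Yang–Mills symmetries. With constants absorbed into the field strengths, the constraints are
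$$
\nabla_\mu^2=0,\qquad\{\nabla_\pm,\nabla_{\dot\pm}\}=i\nabla_{\pm\pm},\qquad\{\nabla_\alpha,\nabla_\beta\}=\mathcal F_{\alpha\beta}, \tag{3.1}
$$
$$
\mathcal F_{\dot+\dot-}=R\,M+\mathcal P,\qquad \mathcal F_{\dot+-}=F\,N+\mathcal W, \tag{3.2}
$$
and their conjugates. Here $M=\frac12(\mathcal M+i\mathcal Y')$ and $N=\frac12(\mathcal M+i\mathcal Y)$, where $\mathcal M,\mathcal Y,\mathcal Y'$ generate Lorentz, $U_V(1)$ and $U_A(1)$ transformations. The $U_A(1)$ theory omits $F$ and $\mathcal Y$. The $U_V(1)$ theory omits $R$ and $\mathcal Y'$.

Each $\mathcal F_{\alpha\beta}$ takes values in an ideal $\mathfrak h_{\alpha\beta}\subset\mathfrak h$ that commutes with $\nabla_\alpha$ and $\nabla_\beta$. The superfields $R,\mathcal P$ are covariantly chiral and $F,\mathcal W$ are covariantly twisted chiral. They are Lorentz scalars of dimension one. A two-dimensional curvature obeys no differential Bianchi identity, and their components are independent, like those of matter multiplets.

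The matter is any finite collection of bosonic superfields from Theorem 2, with their conjugates and with $D$ replaced by $\nabla$. It transforms linearly under $\mathfrak h$, with definite R-charges. For integrability, a superfield whose constraints involve both $\nabla_\alpha$ and $\nabla_\beta$ is taken to be annihilated by $\mathfrak h_{\alpha\beta}$. We write $\Phi$ and $\mathcal X$ for the chiral and twisted chiral superfields. The linear ones obey $\nabla_{\dot+}\nabla_{\dot-}\Sigma^I=0$ and $\nabla_{\dot+}\nabla_-\Xi^i=0$.

Let $\mathcal A$ be the algebra of polynomials in the matter superfields, the field strengths and all their covariant derivatives. Let $\mathcal I$ be the ideal generated by the field strengths and their derivatives. Since the constraints are off shell, $\mathcal A$ is freely generated by the covariant components and their symmetrized covariant derivatives. Reordering derivatives produces an extra field strength. Therefore $\bigoplus_r\mathcal I^r/\mathcal I^{r+1}$ is the polynomial algebra on the corresponding *flat* multiplets, and $\nabla_\mu$ acts on it as $D_\mu$. At fixed dimension this filtration is finite.

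We need two cohomology computations, and begin in flat space. The algebra generated by $D_+$ and $D_{\dot+}$ has the alternating words as a basis, and neither generator has cohomology on it. If $D_{\dot+}\phi=0$, the words acting on $\phi$ give
$$
\phi,\quad D_+\phi,\quad D_{\dot+}D_+\phi,\quad D_+D_{\dot+}D_+\phi,\ \dots
$$
Here $D_+$ has no cohomology, and that of $D_{\dot+}$ is spanned by $\phi$.

Apart from the linear multiplets, all our flat multiplets are tensor products of one such module, or its conjugate, for each chirality. By the Künneth formula their $D_\alpha$-cohomology is represented without $D_+$ or $D_{\dot+}$, so it has spin at most zero. Their cohomology for $D_{\dot+}+D_{\dot-}$ vanishes except for a chiral multiplet, where it is spanned by the chiral superfield.

A linear multiplet is the quotient of an unconstrained $X$, which has no cohomology, by the submultiplet generated by one of the four scalars $D_\alpha D_\beta X$. The long exact sequence identifies its cohomology with that of this submultiplet. For $D_\alpha$ the spin is lowered by $\frac12$. For $D_{\dot+}+D_{\dot-}$ the only class is $D_{\dot-}\Sigma$.

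The cohomology of a polynomial algebra is the polynomial algebra on the cohomology of its generators. Given a $\nabla_\alpha$-closed element of $\mathcal I^r$ of positive spin, we can therefore subtract an exact element and land in $\mathcal I^{r+1}$. Repeating this gives the first result.

**Lemma 1.** *If $T\in\mathcal A$ has positive spin and $\nabla_\alpha T=0$, then $T=\nabla_\alpha T'$. The same holds for $\nabla_\beta$ and negative spin.*

Since $\mathfrak h$ acts completely reducibly, $T'$ can be chosen with the transformation properties dictated by those of $T$.

Now let $\mathcal B\subset\mathcal A$ consist of the Yang–Mills singlets annihilated by $\mathfrak h_{\dot+\dot-}$. On $\mathcal B$ the operators $\nabla_{\dot+}$ and $\nabla_{\dot-}$ anticommute, so $q=\nabla_{\dot+}+\nabla_{\dot-}$ squares to zero. The flat classes are represented by $\Phi,\mathcal P,R$ and $\nabla_{\dot-}\Sigma$, all of which are exactly covariantly chiral. The inclusion of their invariant polynomials in $\mathcal B$ is thus a chain map. It induces an isomorphism on the cohomology of the graded quotients, and hence on that of $\mathcal B$.

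**Lemma 2.** *The cohomology $H(\mathcal B,q)$ is the algebra of Yang–Mills invariant polynomials in $\Phi,\mathcal P,R$ and the anticommuting variables $\vartheta^I=\nabla_{\dot-}\Sigma^I$.*

## 4. Local Invariants in 2D, N=2 Superspace

We do not assume that an action is a superspace integral. A *local action* is the $x$-integral of a polynomial in the component fields and their derivatives, taken modulo total derivatives. Its coefficients may be power series in the zweibein about the flat one. It is *invariant* if every local symmetry changes the integrand by a total derivative.

The transformations respect dimension and the number of matter fields, so we treat each homogeneous piece separately. Infinite sums of such pieces are allowed, and functions of the fields are understood as formal power series.

Let $s$ be the BRST operator and $\tilde s=s+d$. We use two results of [13], both local in field space.

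- (Lemma 3.1 there.) The BRST cohomology on local functionals of ghost number $g$ is the cohomology of $\tilde s$ in total degree $g+2$. Total degree is ghost number plus form degree.
- (Lemma 5.1 there.) Suppose the jet coordinates can be taken to be $(y,\tilde sy,w)$, with $\tilde sw$ depending only on $w$. Then the cohomology of $\tilde s$ can be computed on functions of $w$.

Our algebra closes off shell, so we use no antifields and have no negative ghost numbers. The invariant actions are therefore $H^2(\tilde s)$, while $H^1(\tilde s)=0$ and $H^0(\tilde s)=\mathbb C$.

As in [12], we take for $y$ the coordinates $x^m$ and the symmetrized derivatives $\partial_{(m_1}\cdots\partial_{m_r}C_{m)}$, $r\ge0$, of all gauge one-forms $C$. These include the zweibein, the gravitini and the spin connection. The $\tilde sy$ replace $dx^m$ and the differentiated ghosts. The remaining coordinates are the generators of $\mathcal A$ and the combinations of each one-form with its ghost. We call the latter $e^{\pm\pm}$, $u^\mu$ and $\omega^A$, for translations, supersymmetry and $\mathfrak h$. The $u^\mu$ commute. On these variables $\tilde s$ acts as the superspace exterior derivative acts on superfields, the supervielbein and the connection.

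We first remove the bare connections. Let $H_{\rm cov}$ be the cohomology of the $\mathfrak h$-invariant forms built from $\mathcal A,e,u$. Filtering by the degree in $e,u$ gives the Hochschild–Serre spectral sequence [20]. Since $\mathfrak h$ is reductive and acts completely reducibly, its second page is $H(\mathfrak h)\otimes H_{\rm cov}$. If $\mathfrak z$ is the centre of $\mathfrak h$, then $H^1(\mathfrak h)=\mathfrak z^*$ and $H^2(\mathfrak h)=\Lambda^2\mathfrak z^*$. The differential on this page sends an abelian connection $\omega^A$ to its curvature $\mathcal F^A$.

From $H^1(\tilde s)=0$ we learn that $H^1_{\rm cov}=0$ and that the abelian curvatures are linearly independent in $H^2_{\rm cov}$. The map $\omega^A\omega^B\mapsto\mathcal F^A\omega^B-\omega^A\mathcal F^B$ is then injective on $\Lambda^2\mathfrak z^*$. Consequently
$$
\{\text{invariant actions}\}=H^2_{\rm cov}\big/\langle\text{abelian curvatures}\rangle. \tag{4.1}
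$$
We call the curvatures in (4.1) the *topological terms*. They give the Euler density and the abelian flux densities, which are locally total derivatives.

Next we remove $e$. By (3.1), the covariant differential of $e^{\pm\pm}$ is a nonzero multiple of $u^\pm u^{\dot\pm}$ modulo $e$, and that of $u^\mu$ vanishes modulo $e$. Setting
$$
e^{\pm\pm}=0,\qquad u^+u^{\dot+}=u^-u^{\dot-}=0 \tag{4.2}
$$
is therefore a surjective chain map. The differential on its image is $Q=\sum_\mu u^\mu\nabla_\mu$.

The part of the original differential that lowers the number of $e$'s is the Koszul differential of $u^+u^{\dot+}$ and $u^-u^{\dot-}$. These form a regular sequence, so this part is exact on the kernel of (4.2). A closed form in the kernel can thus be removed step by step, starting with its term of lowest degree in $e$. Hence (4.2) preserves cohomology.

A class in $H^2_{\rm cov}$ is now an $\mathfrak h$-invariant expression
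$$
J=\sum_\mu(u^\mu)^2J_\mu+\sum_{\alpha,\beta}u^\alpha u^\beta J_{\alpha\beta}
$$
with $QJ=0$. Explicitly,
$$
\nabla_\mu J_\mu=0,\qquad\nabla_\alpha J_{\alpha\beta}+\nabla_\beta J_\alpha=0,\qquad\nabla_\beta J_{\alpha\beta}+\nabla_\alpha J_\beta=0. \tag{4.3}
$$
It is taken modulo
$$
\delta J_\mu=\nabla_\mu K_\mu,\qquad\delta J_{\alpha\beta}=\nabla_\alpha K_\beta+\nabla_\beta K_\alpha. \tag{4.4}
$$
This section used only that the multiplets are off shell, and not that they are scalar.

## 5. The General Action for Scalar and Vector Multiplets

### 5.1 Reduction to Chiral Integrals

The components $J_\alpha$ and $J_\beta$ have spins $+1$ and $-1$. By the first equation of (4.3) and Lemma 1, all four can be removed by (4.4). The other equations then read
$$
\nabla_\alpha J_{\alpha\beta}=\nabla_\beta J_{\alpha\beta}=0. \tag{5.1}
$$
So an invariant is given by four Lagrangians: a chiral one, a twisted chiral one, and one of each conjugate type. Each $J_{\alpha\beta}$ transforms under $\mathfrak h$ like $\nabla_\alpha\nabla_\beta$. We write $[\mathcal L]_{\alpha\beta}$ for the action with $J_{\alpha\beta}=\mathcal L$ and no other component.

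To identify this action, take $\mathcal L$ to be an additional elementary chiral superfield with the required charges. By (5.1), there is exactly one invariant, up to scale, that is linear in $\mathcal L$, contains no other matter, and has dimension one more than $\mathcal L$. The chiral projection formula $\int d^2x\,e^{-1}(\nabla_+\nabla_-+\dots)\mathcal L|$ of [1,19] is such an invariant. Substitution of a composite chiral superfield for $\mathcal L$ commutes with $\tilde s$. Thus $[\mathcal L]_{\dot+\dot-}$ is the usual F-term, up to normalization. In the same way $[\mathcal L]_{\dot+-}$ is the twisted F-term. The D-term of an $\mathfrak h$-invariant $K$ is $[\nabla_{\dot+}\nabla_{\dot-}K]_{\dot+\dot-}$.

The transformations (4.4) that preserve $J_\mu=0$ have $\nabla_\mu K_\mu=0$. Since $K_\mu$ has spin $\pm\frac12$, Lemma 1 gives $K_\mu=\nabla_\mu L_\mu$ with $L_\mu$ invariant. The remaining freedom is therefore
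$$
\delta J_{\alpha\beta}=\nabla_\alpha\nabla_\beta(L_\beta-L_\alpha). \tag{5.2}
$$
Taking one $L_\mu$ at a time equal to $K$ gives
$$
[\nabla_{\dot+}\nabla_{\dot-}K]_{\dot+\dot-}=-[\nabla_{\dot+}\nabla_-K]_{\dot+-}=[\nabla_+\nabla_-K]_{+-}=-[\nabla_+\nabla_{\dot-}K]_{+\dot-}. \tag{5.3}
$$
It follows that
$$
\frac{H^2_{\rm cov}}{\text{D-terms}}=\bigoplus_{\alpha,\beta}\frac{\{\text{solutions of (5.1)}\}}{\{\nabla_\alpha\nabla_\beta K\}}. \tag{5.4}
$$

### 5.2 Chiral Integrals Modulo D-Terms

It suffices to compute the summand $(\dot+\dot-)$. The others follow by conjugation and by the mirror map, which exchanges $-$ and $\dot-$.

A chiral Lagrangian is a $q$-closed element of $\mathcal B$ of spin zero, and $\nabla_{\dot+}\nabla_{\dot-}K=q\nabla_{\dot-}K$. Writing $\mathcal B_0$ for the spin-zero part of $\mathcal B$, we obtain a map
$$
\{\mathcal L\in\mathcal B_0:\nabla_{\dot\pm}\mathcal L=0\}\big/\nabla_{\dot+}\nabla_{\dot-}\mathcal B_0\ \longrightarrow\ H(\mathcal B,q)_{\text{integer spin}}. \tag{5.5}
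$$
We claim that it is bijective.

For surjectivity, let $z=\sum_jz_j$ be $q$-closed, with $z_j$ of integer spin $j$. If its highest spin $j$ is positive, then $\nabla_{\dot+}z_j=0$, and Lemma 1 gives $z_j=\nabla_{\dot+}w$. Subtracting $qw$ removes $z_j$ and otherwise changes only $z_{j-1}$. Negative spins are removed in the same way with $\nabla_{\dot-}$. What remains has spin zero and is $q$-closed, so it is chiral.

For injectivity, let $\mathcal L=qw$, with $w=\sum_jw_j$ of half-odd spins. If the highest spin $j$ is positive, the spin $j+\frac12$ part of this equation gives $\nabla_{\dot+}w_j=0$. By Lemma 1 we can remove $w_j$ by a $q$-exact change of $w$. Spins $j\le-\frac32$ are removed from below in the same way. We are left with $w=w_{-1/2}$ and $\nabla_{\dot-}w=0$. Lemma 1 gives $w=\nabla_{\dot-}K$, so $\mathcal L=\nabla_{\dot+}\nabla_{\dot-}K$.

By Lemma 2, the right side of (5.5) consists of the invariant expressions $h_{I_1\dots I_{2p}}(\Phi,\mathcal P,R)\,\vartheta^{I_1}\cdots\vartheta^{I_{2p}}$. Since $\nabla_{\dot+}\Sigma=-\vartheta+q\Sigma$, a representative of spin zero is obtained, up to sign, by replacing $p$ of the $\vartheta$'s by $\nabla_{\dot+}\Sigma$.

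Finally, elements of $\mathcal B_0$ are neutral under every gauged generator except possibly $\mathcal Y$. When $\mathcal Y$ is gauged we restrict (5.5) to the required charge, which is legitimate because $q$ has a definite $\mathcal Y$-charge.

### 5.3 The Action

Combining (4.1), (5.4) and (5.5), and taking real parts, we arrive at the answer to the question of [1].

**Theorem 3.** *In each of the three supergravities, with any vector and scalar multiplets as in Section 3, every real invariant local action has the form*
$$
S=\int d^2x\,d^4\theta\,E^{-1}K+\Big[\int d^2x\,d\theta^+d\theta^-\,\mathcal E^{-1}\mathcal L_C+\int d^2x\,d\theta^+d\theta^{\dot-}\,\widetilde{\mathcal E}^{-1}\mathcal L_{TC}+\text{h.c.}\Big], \tag{5.6}
$$
$$
\begin{aligned}
\mathcal L_C&=\sum_{p\ge0}h_{I_1\dots I_{2p}}(\Phi,\mathcal P,R)\;\nabla_{\dot+}\Sigma^{I_1}\cdots\nabla_{\dot+}\Sigma^{I_p}\;\nabla_{\dot-}\Sigma^{I_{p+1}}\cdots\nabla_{\dot-}\Sigma^{I_{2p}},\\
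\mathcal L_{TC}&=\sum_{p\ge0}k_{i_1\dots i_{2p}}(\mathcal X,\mathcal W,F)\;\nabla_{\dot+}\Xi^{i_1}\cdots\nabla_{\dot+}\Xi^{i_p}\;\nabla_-\Xi^{i_{p+1}}\cdots\nabla_-\Xi^{i_{2p}}.
\end{aligned} \tag{5.7}
$$
*Here $K$ is a real $\mathfrak h$-invariant function of the superfields and their covariant derivatives. The tensors $h$ and $k$ are holomorphic and totally antisymmetric. Under $\mathfrak h$, the Lagrangians $\mathcal L_C$ and $\mathcal L_{TC}$ transform like $\nabla_{\dot+}\nabla_{\dot-}$ and $\nabla_{\dot+}\nabla_-$.*

*Conversely, every such expression is invariant. The action determines $h$ and $k$ uniquely, up to the topological terms, which are linear in $R$, $F$ and the abelian $\mathcal P,\mathcal W$.*

The general model (9.1) of [1] contains terms with $p=0$ and $p=1$, and its tensor $h_{IJ}$ has no assumed symmetry. The symmetric part is redundant, since
$$
\nabla_{\dot+}\nabla_{\dot-}(h_{IJ}\Sigma^I\Sigma^J)=2h_{(IJ)}\nabla_{\dot+}\Sigma^I\,\nabla_{\dot-}\Sigma^J. \tag{5.8}
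$$
With a single linear multiplet, as in the example of [1], $h$ can therefore be absorbed into the potential. The antisymmetric part cannot be absorbed into any D-term, whatever its number of derivatives.

The terms with $p\ge2$ are further independent invariants, absent from [1], and they require at least $2p$ linear multiplets. They are analogues of the polyvector observables of the B-model and of the multi-fermion F-terms of Beasley and Witten [21].

### 5.4 Mirror Symmetric Models

Consider the $U_V(1)\otimes U_A(1)$ theory with a mirror symmetric field content. By (5.3) the mirror map reverses the sign of the D-term measure. Averaging (5.6) with its mirror image shows that every mirror symmetric action can be written with $K$ odd and with the F-term and twisted F-term mapped into each other. The construction in [1], extended by (5.7), thus gives all mirror symmetric actions.

If the matter is neutral under both R-symmetries, the charge conditions leave only
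$$
\mathcal L_C=R\,f(\Phi)+\mathcal P^A\,t_A(\Phi)+h_{[IJ]}(\Phi)\,\nabla_{\dot+}\Sigma^I\,\nabla_{\dot-}\Sigma^J \tag{5.9}
$$
and its twisted counterpart. In that case every invariant whose component Lagrangian has dimension greater than two is a D-term.

## 6. Band Multiplets Coupled to Supergravity

The simplest bands have all $n_k=0$ and $d=1$, so that
$$
U^+_0=\langle v_1+v_2,\ v_3+v_4\rangle,\qquad U^-_0=\langle v_2+v_3,\ v_4+\lambda v_1\rangle,\qquad U_1^\pm=V.
$$
For $\lambda=1$ this is the unconstrained superfield. For $\lambda\ne0,1$ the two subspaces are complementary, and the multiplet is generated by four spinors of dimension $\frac12$:
$$
\Gamma_+=\mathsf D_+(v_4+\lambda v_1),\quad\Gamma_{\dot+}=\mathsf D_+(v_2+v_3),\quad\Gamma_-=\mathsf D_-(v_1+v_2),\quad\Gamma_{\dot-}=\mathsf D_-(v_3+v_4).
$$
It has $4$, $8$ and $4$ components of dimensions $\frac12$, $1$ and $\frac32$. By (2.6), the spinors obey the flat version of
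$$
\nabla_\mu\Gamma_\mu=0,\qquad\Theta_{\alpha\beta}\equiv\nabla_\beta\Gamma_\alpha+\lambda_{\alpha\beta}\nabla_\alpha\Gamma_\beta=0, \tag{6.1}
$$
where $\lambda_{+-}=\lambda$ and the other three $\lambda_{\alpha\beta}$ equal one.

There are no further constraints. To see this, impose only the first condition, which gives four semichiral multiplets with 32 components in all. Their sum has dimension 2 in the degrees $(m,0)$ and $(0,n)$, and dimension 8 in the degrees $(m,n)$, for $m,n\ge1$. The band is a quotient of this sum, with corresponding dimensions 2 and 4. The four $\Theta_{\alpha\beta}$ have degree $(1,1)$ and are of four different chirality types, so they generate exactly the difference.

Since the quotient is free, the 16 components of the $\Theta_{\alpha\beta}$ can be solved algebraically for 16 of the 32 components. By Theorem 1, different values of $\lambda$ give inequivalent multiplets. The mirror map, followed by a rescaling of $\Gamma_+$, sends $\lambda$ to $1/\lambda$.

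We now read (6.1) in any of the three supergravities, with $\Gamma_\mu$ anticommuting and transforming under $\mathfrak h$ like $\nabla_\mu$. The first condition has no integrability requirement, because $\nabla_\mu^2=0$. Since $\mathfrak h_{\alpha\beta}$ annihilates $\Gamma_\alpha$ and $\Gamma_\beta$,
$$
\nabla_\alpha\Theta_{\alpha\beta}=\mathcal F_{\alpha\beta}\Gamma_\alpha=0,\qquad\nabla_\beta\Theta_{\alpha\beta}=\lambda_{\alpha\beta}\mathcal F_{\alpha\beta}\Gamma_\beta=0.
$$
Each $\Theta_{\alpha\beta}$ therefore still has only four components. The curvature corrections to these involve components of $\Gamma$ of lower dimension, so the same 16 components can be eliminated algebraically. The multiplet remains off shell, with no restriction on the supergravity fields.

Let $\Gamma'$ be a second such multiplet, with parameter $1/\lambda$, and put
$$
J_\mu=\Gamma_\mu\Gamma'_\mu,\qquad J_{\alpha\beta}=\lambda_{\alpha\beta}^{-1}\Gamma_\alpha\Gamma'_\beta+\lambda_{\alpha\beta}\Gamma_\beta\Gamma'_\alpha. \tag{6.2}
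$$
The equations (4.3) can be checked on each of the four planes where only $u^\alpha$ and $u^\beta$ are nonzero. There
$$
J=(u^\alpha\Gamma_\alpha+\lambda_{\alpha\beta}u^\beta\Gamma_\beta)\,(u^\alpha\Gamma'_\alpha+\lambda^{-1}_{\alpha\beta}u^\beta\Gamma'_\beta),
$$
and each factor is $Q$-closed by (6.1). So (6.2) defines an invariant action.

To remove $J_\mu\ne0$ by (4.4), we would need a $K_\mu$ of dimension $\frac12$ bilinear in $\Gamma$ and $\Gamma'$. Every such bilinear has dimension at least one. The topological terms contain no matter and cannot help either.

**Theorem 4.** *For $\lambda\neq0,1$ the constraints (6.1) define pairwise inequivalent off-shell $8+8$ multiplets, which couple to each of the three supergravities. The multiplets $\lambda$ and $1/\lambda$ have a bilinear invariant action that is not a sum of D-terms, F-terms, twisted F-terms and their conjugates.*

## 7. Concluding Remarks

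The three familiar superspace integrals give every action for scalar and vector multiplets in 2D, $N=2$ supergravity. The reason is the spin bound of Lemma 1, which holds for all scalar multiplets by Theorem 2. It fails for the bands of Section 6, where $\Gamma_+$ is a cohomology class of positive spin, and a new invariant then appears.

Theorem 1 concerns linear multiplets with finitely many components and no central charges. Theorem 3 holds order by order about the origin of field space, for the transformation laws of Section 3. It does not address global target-space geometry, nonlinear deformations of the constraints, or the large vector multiplet of [18]. We have also not determined which of the other strings and bands couple to supergravity. For any that do, the invariants are given by (4.3) and (4.4).

## Appendix

We prove the decomposition used in Section 2.2. It is a case of the classification of representations of nets in [17], which builds on [16].

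A *system* is a finite family of finite-dimensional spaces $Z$, each with a left filtration $L$ and a right filtration $R$. Some right graded pieces are paired by isomorphisms with left graded pieces, and no piece is used twice. A *splitting* writes each space as a direct sum, such that every step of both filtrations is a sum of summands and the isomorphisms carry summands onto summands. We show that every system has a splitting.

The *derived system* has one space for each pair $\mathrm{gr}^R_cZ\cong\mathrm{gr}^L_{c'}Z'$. Its left filtration is induced from $Z$ and its right filtration from $Z'$. The pieces $\mathrm{gr}^L_bZ$ and $\mathrm{gr}^R_cZ$ have the common subquotient
$$
Z_{bc}=\frac{L_b\cap R_c}{L_{<b}\cap R_c+L_b\cap R_{<c}}. \tag{A.1}
$$
When both pieces are paired, $Z_{bc}$ is a right graded piece of the first and a left graded piece of the second. These identifications are the pairings of the derived system.

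A splitting of the derived system lifts to the original one. It decomposes each $Z_{bc}$, which we keep whole if neither piece is paired. It also prescribes lifts of each summand to $\mathrm{gr}^L_bZ$ and $\mathrm{gr}^R_cZ$; for an unpaired piece we choose the lift freely. Let $x,y\in L_b\cap R_c$ represent the two lifts of a basis vector. Then $x-y=x'+y'$, with $x'\in L_{<b}\cap R_c$ and $y'\in L_b\cap R_{<c}$. The vector $x-x'=y+y'$ represents both lifts. These vectors form a basis of $Z$ adapted to both filtrations, and grouping them by summand gives the required splitting.

Passing to the derived system lowers the total dimension unless all nonzero pieces are paired. In that case it increases the number of nonzero spaces, unless every filtration has a single step. After finitely many derivations we therefore reach a system that is empty or has only one-step filtrations. Such a system is already split, and so the original system has a splitting.

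A split system is a union of paths and cycles of isomorphisms. In the setting of Section 2.2, transporting a basis along a path gives strings. Their links have levels $n_k+\frac12$ and their ends have levels $n_{a-1}$ and $n_b$. A cycle has length divisible by four. If its sequence of levels has a shorter period divisible by four, we combine the spaces that lie one least such period apart. The Jordan form of the monodromy then gives bands.

For uniqueness, note that derivation is canonical and commutes with direct sums. After $r$ derivations the spaces are labelled by runs of $r$ consecutive links, that is, by a starting position mod 4 and $r$ levels. The multiplicity of a string with $r$ links is $\dim Z_{bc}$, where $Z$ is labelled by its links and $b,c$ are its end levels. The bands with a given sequence, up to shifts by multiples of four, are the Jordan blocks of the monodromy around the corresponding cycle of the final system. All these data are invariants of the multiplet. The decomposition is therefore unique, and in particular no string or band decomposes further.

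## References

[1] S. J. Gates Jr., M. T. Grisaru and M. E. Wehlau, Nucl. Phys. B460 (1996) 579, hep-th/9509021.

[2] S. J. Gates Jr., C. M. Hull and M. Roček, Nucl. Phys. B248 (1984) 157.

[3] T. Buscher, U. Lindström and M. Roček, Phys. Lett. B202 (1988) 94.

[4] U. Lindström, M. Roček, R. von Unge and M. Zabzine, Commun. Math. Phys. 269 (2007) 833, hep-th/0512164.

[5] S. J. Gates Jr., S. Gukov and E. Witten, Nucl. Phys. B584 (2000) 109, hep-th/0005120.

[6] C. Closset and S. Cremonesi, JHEP 07 (2014) 075, arXiv:1404.2636.

[7] J. Maes and A. Sevrin, Phys. Lett. B642 (2006) 535, hep-th/0607119.

[8] S. J. Gates Jr. and T. Hübsch, arXiv:1104.0722; K. Iga and Y. X. Zhang, arXiv:1508.00491.

[9] C. F. Doran, M. G. Faux, S. J. Gates Jr., T. Hübsch, K. M. Iga and G. D. Landweber, math-ph/0603012.

[10] C. Elliott, F. Hahner and I. Saberi, arXiv:2205.14133.

[11] O. Hulík and R. Senghaas, arXiv:2611.18556.

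[12] F. Brandt, Ann. Phys. 259 (1997) 253, hep-th/9609192.

[13] F. Brandt, Commun. Math. Phys. 190 (1997) 459, hep-th/9604025.

[14] S. J. Gates Jr., M. T. Grisaru, M. E. Knutt-Wehlau and W. Siegel, Phys. Lett. B421 (1998) 203, hep-th/9711151; S. J. Gates Jr. and A. Morrison, arXiv:0901.4165.

[15] N. Berkovits and P. S. Howe, JHEP 06 (2008) 046, arXiv:0803.3024.

[16] L. A. Nazarova and A. V. Roiter, Funct. Anal. Appl. 7 (1973) 299.

[17] F. Haiden, L. Katzarkov and M. Kontsevich, Publ. Math. IHÉS 126 (2017) 247, arXiv:1409.8611.

[18] U. Lindström, M. Roček, I. Ryb, R. von Unge and M. Zabzine, arXiv:0705.3201 and arXiv:0808.1535; S. J. Gates Jr. and W. Merrell, arXiv:0705.3207.

[19] P. S. Howe and G. Papadopoulos, Class. Quantum Grav. 4 (1987) 11; M. T. Grisaru and M. E. Wehlau, hep-th/9409043 and hep-th/9505068.

[20] G. Hochschild and J.-P. Serre, Ann. Math. 57 (1953) 591.

[21] E. Witten, hep-th/9112056; C. Beasley and E. Witten, JHEP 01 (2005) 056, hep-th/0409149.
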